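\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}

\title[Zeros of sections of exponential sums: a short proof]
{A Short Proof of the Bleher--Mallison Theorem on Sections of Exponential Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bleher and Mallison located all zeros of the high degree Taylor sections of a generic
exponential sum, and showed that the rescaled zeros fill a rosette of segments and arcs.
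We give a short proof of their theorem, including the error terms for the genuine,
spurious and transitional zeros, the completeness of this list, and the limiting density.
All the asymptotics follow from one form of Rouch\'e's theorem. A first order differential
equation, used only as an inequality, replaces the error function analysis at the corner
of the Szeg\H{o} curve.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the exponential sum
\begin{equation}\label{f}
f(z)=\sum_{j=1}^M c_je^{\la_jz},
\end{equation}
with nonzero $c_j\in\C$ and distinct $\la_j\in\C$, and the behavior for large $n$ of the
zeros of its section
\begin{equation}
f_{n-1}(z)=\sum_{k=0}^{n-1}\frac{f^{(k)}(0)}{k!}\,z^k .
\end{equation}
For $f(z)=e^z$, Szeg\H{o} \cite{Sze} showed that the zeros, divided by $n$, accumulate on the
curve $|\z e^{1-\z}|=1$, $|\z|\le1$. Finer results are due to Buckholtz \cite{Buc}, Newman and
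Rivlin \cite{NR}, and Carpenter, Varga and Waldvogel \cite{CVW}. The delicate point is the
corner $\z=1$, where the complementary error function appears.

Generic sums \eqref{f} were treated by Bleher and Mallison \cite{BM}. Their proof rests on
uniform asymptotics of the sections of $e^z$, and of their zeros, near the corner.
Kriecherbauer, Kuijlaars, McLaughlin and Miller \cite{KKMM} later obtained uniform
expansions of these sections by the Riemann--Hilbert method. For related limit curves see
Boyer and Goh \cite{BG} and Vargas \cite{Var}. We know of no second proof of the theorem
of \cite{BM}.

Our goal is a short and elementary proof of that theorem, which occupies Sections 4--9 of
\cite{BM}. Under Conditions P and Q below, it compares the zeros of $f_{n-1}$ with those of
simpler functions. Writing $z_j$ for the triple points, where three chains of zeros meet,
we can summarize it as follows.
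\begin{itemize}
\item The \emph{finite zeros} are within $O(e^{-An})$ of zeros of $f$, for every $A$.
\item The \emph{zeros of the main series} are within $O(e^{-c(|z_j|-|z|)})$ of zeros of $f$.
\item The \emph{spurious zeros} are within $O(e^{-cd}+n^{-1})$ of the roots of a two-term
equation, where $d$ is the distance to the adjacent triple points. Near the corner they are
within $O(e^{-cn})$ of zeros of the section of $e^z$.
\item The \emph{transitional zeros}, with $|z-z_j|\le n^{1/3}$, are within $O(n^{-1/6})$ of
zeros of a three-term exponential sum.
\end{itemize}
There are no other zeros, and the points $z/n$ have an explicit limiting distribution on a
rosette. We prove these statements in Sections \ref{finite}--\ref{limit}. Section
\ref{compare} relates them to the wording of \cite{BM}, which needs two small corrections
and a convention about zeros at the edge of a region.

Two observations shorten the proof. First, to compare the zeros of $F$ and $G$ near a point,
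one need not know where the zeros of $G$ are or how they are spaced. It is enough that $F-G$
be small relative to the first few Taylor coefficients of $G$. This gives existence,
uniqueness and completeness together (Proposition \ref{match}). Second, the section $s$ of
$e^z$ satisfies $s-s'=z^{n-1}/(n-1)!$, so that
\[
|s(z)|+|s'(z)|\ge\frac{|z|^{n-1}}{(n-1)!}\,.
\]
This is exactly the lower bound required, and it does not degenerate at the corner. The few
lines that prove Theorem \ref{outer} thus take over the role of Appendices A and B and Lemma
8.2 of \cite{BM}. Those appendices have independent interest for $e^z$; we neither use nor
reprove them.

The ingredients have precedents. The models and the rosette are those of \cite{BM}, and the
tail estimate is of Szeg\H{o}'s type. The differential equation is classical; in
\cite[Appendix B]{BM} it is the starting point of the asymptotic analysis. Proposition
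\ref{match} is a local relative of Ostrowski's theorem on the continuity of roots
\cite{Ost}. Rouch\'e's theorem is combined with Vandermonde matrices in \cite[Section 7]{BM}
and, earlier and more systematically, in the work of Biskup, Borgs, Chayes, Kleinwaks and
Koteck\'y \cite{BBCKK} on partition function zeros. Beyond basic complex analysis, we use only
Stirling's formula and the Enestr\"om--Kakeya theorem.

Below, $c$ and $C$ are positive constants independent of $n$ and $z$, the notation
$A\asymp B$ means $cB\le A\le CB$, and $D(a,r)$ is a closed disk. The parameters
$\rho,r_0,R_0,R_1$ are fixed in this order, and then $n$ is taken large.

\section{Zeros of exponential sums}

We make the same geometric assumption as \cite{BM}.

\medskip\noindent
{\bf Condition P.} {\it The convex hull of the exponents is a polygon with vertices
$\la_1,\dots,\la_m$, $m\ge3$, and the other exponents are interior points of it.}
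\medskip

The vertices are numbered counterclockwise, modulo $m$. Put
\[
E_j(z)=c_je^{\la_jz},\qquad H(z)=\max_j\Re(\la_jz).
\]
The closed sectors $\cU_j=\{z:\Re(\la_jz)=H(z)\}$, $1\le j\le m$, cover the plane. The
sectors $\cU_j$ and $\cU_{j+1}$ meet along the ray $\cS_j$ on which
\begin{equation}\label{ray}
(\la_{j+1}-\la_j)z=i\,|\la_{j+1}-\la_j|\,|z| .
\end{equation}
Let $\sigma_j(z)=\dist(z,\cS_j)$ and $\sigma=\min_j\sigma_j$, and define the strips
\[
\cS_j(r_0,R_0)=\{z:\ \sigma_j(z)\le r_0,\ |z|>R_0\}.
\]
If $z\in\cU_j$, then $D(z,\sigma(z))\subset\cU_j$, so
$\Re(\la_k-\la_j)z\le-|\la_k-\la_j|\sigma(z)$. Hence
\begin{equation}\label{one}
f(z)=E_j(z)\bigl(1+O(e^{-c\sigma(z)})\bigr),\qquad z\in\cU_j .
\end{equation}
By Condition P, only $j$ and $j+1$ attain the maximum $H$ on $\cS_j\setminus\{0\}$. By
continuity and homogeneity, in a fixed angle around $\cS_j$ we have
\begin{equation}\label{two}
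|E_j|+|E_{j+1}|\asymp e^{H},\qquad E_k(z)=O(e^{H(z)-c|z|})\quad(k\ne j,j+1).
\end{equation}

Zeros are always repeated according to multiplicity. We say that the zeros of $F$ and $G$
\emph{match on a set $X$ with error $\eta(z)$} if there are disjoint pairs, each made of a
zero of $F$ and a zero of $G$, such that every zero $a\in X$ of either function has a
partner within distance $\eta(a)$. They match \emph{simply} if, moreover, a disk of fixed
radius about each such $a$ contains exactly one zero of each function.

\begin{prop}[Matching of zeros]\label{match}
Let $p\ge1$, $L=9(2p+1)$ and $\kappa=\frac12L^{-p-1}$. Let $F,G\not\equiv0$ be meromorphic
in $\C$, and put
\[
N(a)=\sum_{k=0}^p\frac{|G^{(k)}(a)|}{k!}\,.
\]
Suppose that for each zero $a\in X$ of $F$ or $G$, both functions are analytic on $D(a,1)$ and
\begin{equation}\label{hyp}
|G|\le KN(a),\qquad |F-G|\le\ep N(a)\qquad\text{on }D(a,1),
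\end{equation}
where $K=K(a)\ge1$ and $\ep=\ep(a)>0$ satisfy $K\ep^{1/p}\le\kappa$. Then the zeros of $F$ and
$G$ match on $X$ with error $L\ep^{1/p}$, and neither function has more than $p$ zeros in
$D(a,\kappa/K)$.
\end{prop}

\begin{proof}
Fix $a$, and normalize so that $a=0$ and $N(a)=1$. Let $P(z)=\alpha\prod(z-b)$ be the Taylor
polynomial of $G$ of order $p$, and let $\delta=9\ep^{1/p}$. Since $P$ has at most $p$ roots,
one of the $p+1$ circles $|z|=\delta,3\delta,\dots,(2p+1)\delta$ is at distance at least
$\delta$ from all of them. Call it $\Gamma_a$. Its radius is at most $L\ep^{1/p}\le\frac12$.
For $z\in\Gamma_a$ and any root $b$ we have $1+|b|\le2+|z-b|\le3|z-b|/\delta$. The moduli of
the coefficients of $P$ add up to $1$, so
\[
1\le|\alpha|\prod(1+|b|)\le(3/\delta)^p|P(z)| .
\]
Thus $|P|\ge3\ep$ on $\Gamma_a$, while Cauchy's estimates give $|G-P|\le2K|z|^{p+1}\le\ep$
there. Therefore
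\[
|G-P|<|P|,\qquad |F-G|<|G|\qquad\text{on }\Gamma_a .
\]
By Rouch\'e's theorem, $F$ and $G$ have at most $p$ zeros inside $\Gamma_a$. The same
argument with $(\kappa/K)^p$ in place of $\ep$ proves the last assertion.

Now remove all the circles $\Gamma_a$ from the plane. They form a locally finite family and
carry no zeros. The component containing a zero $a\in X$ lies inside $\Gamma_a$, and
$|F-G|<|G|$ on its boundary. So it contains equally many zeros of $F$ and of $G$, and we pair
them in any way.
\end{proof}

In every application $K$ will be bounded, so we only need $\ep$ to be small. For $p=1$ the
matching is then simple. The bound on $K$ is automatic when $G=G_0+\dots+G_p$ with
$G_l(z)=\alpha_le^{\nu_lz}$ and distinct $\nu_l$. Indeed, the invertible Vandermonde matrix
$(\nu_l^k)$ maps $(G_l(a))_l$ to $(G^{(k)}(a))_k$, and so
\begin{equation}\label{vdm}
N(a)\asymp|G_0(z)|+\dots+|G_p(z)|,\qquad z\in D(a,1),
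\end{equation}
with constants depending only on the $\nu_l$. As a first example we recover a classical
fact, see \cite{Lan} and \cite[Theorem 2.5]{BM}.

\begin{theo}[Zeros of the exponential sum]\label{zf}
For large $r_0$ and $R_0$, the zeros of $f$ with $|z|>R_0$ lie in the strips
$\cS_j(r_0,R_0)$. On the $j$-th strip the zeros of $f$ and $E_j+E_{j+1}$ match simply, with
error $O(e^{-c|z|})$.
\end{theo}

\begin{proof}
The first claim follows from \eqref{one}. By \eqref{two} and \eqref{vdm}, Proposition
\ref{match} applies to $F=f$ and $G=E_j+E_{j+1}$ with $p=1$ and $\ep=O(e^{-c|a|})$.
\end{proof}

The zeros of $E_j+E_{j+1}$ form an arithmetic progression parallel to $\cS_j$, with
difference $2\pi i/(\la_{j+1}-\la_j)$.

\section{Sections of exponential sums and the rosette}

The second assumption of \cite{BM} is the following.

\medskip\noindent
{\bf Condition Q.} {\it Exactly one exponent has maximal modulus.}
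\medskip

As in \cite{BM}, we rescale $z$ and $f$ so that
\[
\la_1=c_1=1,\qquad \Lambda:=\max_{j\ge2}|\la_j|<1 .
\]
In particular, $H$ is $1$-Lipschitz. The function $1+\log r-\Lambda r$ increases on $(0,1]$
and vanishes at some $\rho_0\in(0,1)$. Fix any $\rho\in(\rho_0,1)$, and put
\begin{equation}
F=f_{n-1},\qquad T(z)=\frac{(ez/n)^n}{\sqrt{2\pi n}\,(1-z/n)}\,.
\end{equation}

\begin{prop}[The tail]
Uniformly for $|z|\le\rho n+1$,
\begin{equation}\label{tail}
F(z)=f(z)-T(z)\bigl(1+O(n^{-1})\bigr).
\end{equation}
\end{prop}

\begin{proof}
With $\z=z/n$,
\begin{equation}\label{series}
f(z)-F(z)=\frac{z^n}{n!}\sum_{k\ge0}f^{(n+k)}(0)\,b_k\z^k,\qquad
b_k=\prod_{l=1}^k\frac{n}{n+l}\,.
\end{equation}
Here $f^{(n+k)}(0)=1+O(\Lambda^n)$ and $0\le1-b_k\le k^2/n$. So the sum equals
$(1-\z)^{-1}+O(n^{-1})$, and Stirling's formula finishes the proof.
\end{proof}

\emph{The rosette.} To compare $T$ with $f$, put
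\[
\varphi(\z)=1+\log|\z|-H(\z),\qquad \Phi(z)=n\varphi(z/n)-\tfrac12\log n .
\]
Then
\begin{equation}\label{size}
|T(z)|=\frac{e^{H(z)+\Phi(z)}}{\sqrt{2\pi}\,|1-z/n|}\,.
\end{equation}
The radial derivative of $\varphi$ is at least $1/|\z|-1$, and $\varphi\ge0$ on the unit
circle. So $\varphi$ vanishes exactly once on each radius of $D(0,1)$. These zeros form a
closed curve, which meets $\cU_j$ in an arc $\cG_j$ and $\cS_j$ in a point $\z_j$. The
\emph{rosette} is
\[
\cH=\bigcup_{j=1}^m\bigl([0,\z_j]\cup\cG_j\bigr).
\]
On $\cG_j$ we have $|h_j|=1$, where $h_j(\z)=\z e^{1-\la_j\z}$. Note that $1\in\cG_1$. For
$j\ne1$ we have $H(\z)\le\Lambda|\z|$ on $\cU_j$. Hence $|\z_k|\le\rho_0$ for every $k$, and
\begin{equation}\label{big}
|T(z)|\ge e^{H(z)+cn}\qquad\text{for }z\in\cU_j,\quad j\ne1,\quad\rho n\le|z|<n .
\end{equation}

\emph{The triple points.} For $0<|z|\le\rho n+1$, the radial derivative of $\Phi$ is at least
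$1-\rho$. By \eqref{size}, $|T|e^{-H}$ increases along $\cS_j$ up to $|z|=\rho n$. In view of
\eqref{big}, there is a unique $z_j\in\cS_j$ with $|z_j|<n$ and
\begin{equation}
|T(z_j)|=2|c_jc_{j+1}|^{1/2}e^{H(z_j)} .
\end{equation}
The constant factor is chosen to agree with \cite{BM}. Since $\Phi(z_j)=O(1)$ and
$\Phi(n\z_j)=-\frac12\log n$,
\begin{equation}\label{zj}
z_j=n\z_j+O(\log n).
\end{equation}
The next proposition contains all the geometry that we need.

\begin{prop}\label{geo}
Let $|z|\le\rho n+1$.
\begin{enumerate}
\item[(a)] If $z\ne0$, then $\Phi(z)=\beta\,(|z|-|z_j|)+O(1+\sigma_j(z))$ for some
$\beta=\beta(z,n)\ge1-\rho$.
\item[(b)] If $\Phi(z)=O(1)$, then $|z|\ge n/4$ and $|z-z_j|\le C(1+\sigma_j(z))$.
\item[(c)] If $F(z)=0$, then $\Phi(z)\le C$. If in addition $\sigma(z)$ exceeds a large
constant, then $\Phi(z)=O(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z'$ be the point of $\cS_j$ with $|z'|=|z|$. Then $|z-z'|\le2\sigma_j(z)$ and
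$|\Phi(z)-\Phi(z')|=|H(z)-H(z')|\le2\sigma_j(z)$. The mean value theorem between $z_j$ and $z'$
gives (a), and hence the second inequality in (b). The first holds because
$\varphi(\z)\le1+\log|\z|+|\z|<-0.1$ for $|\z|\le\frac14$. Finally, $F(z)=0$ implies
$|f(z)|\asymp e^{H(z)+\Phi(z)}$ by \eqref{tail} and \eqref{size}, so (c) follows from
\eqref{one}.
\end{proof}

\section{Finite zeros}\label{finite}

\begin{theo}[Finite zeros]\label{fin}
For all $R_0>0$ and $A>0$, the zeros of $f_{n-1}$ and $f$ match on $D(0,R_0)$ with error
$O(e^{-An})$.
\end{theo}

\begin{proof}
Take $G=f$ and $p=M-1$. By \eqref{vdm}, $N(a)\asymp1$ on $D(0,R_0)$. By \eqref{tail},
Proposition \ref{match} applies with $\ep=(C/n)^n$.
\end{proof}

If $f$ does not vanish on $|z|=R_0$, this is a bijection between the zeros in the disk.

\section{Zeros of the main series}

\begin{theo}[Zeros of the main series]\label{main}
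For large $R_0$ and $R_1$, the zeros of $f_{n-1}$ and $f$ match simply on
\[
\cS_j(r_0,R_0)\cap\{z:\ |z|<|z_j|-R_1\}
\]
with error $O(e^{-(1-\rho)(|z_j|-|z|)})$.
\end{theo}

\begin{proof}
Take $G=f$ and $p=1$. By \eqref{two}, and \eqref{vdm} for $E_j+E_{j+1}$, we have
$N(a)=|f(a)|+|f'(a)|\asymp e^{H(a)}$ in the strip once $R_0$ is large. Also
$|f|\le Ce^{H(a)}$ on $D(a,1)$. By \eqref{tail}, \eqref{size} and Proposition \ref{geo}(a),
we can take $\ep=Ce^{-(1-\rho)(|z_j|-|a|)}$, which is small for large $R_1$.
\end{proof}

\section{Spurious zeros}

In the sector $\cU_j$ the model is $E_j-T$. Its zeros in $|z|<n$ are the points $n\z$ for which
\begin{equation}\label{hn}
h_j^n(\z):=\frac{h_j(\z)}{\bigl[c_j\sqrt{2\pi n}\,(1-\z)\bigr]^{1/n}}
\quad\text{is an $n$-th root of unity.}
\end{equation}
Here the root is defined by fixed branches of $\log c_j$ and $\log(1-\z)$. Put
\[
d_j(z)=\min\{|z-z_{j-1}|,\,|z-z_j|\}.
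\]

\begin{theo}[Spurious zeros, $|z|\le\rho n$]\label{spur}
For large $r_0$, the zeros of $f_{n-1}$ and $E_j-T$ match simply on
\[
X_j=\{z\in\cU_j:\ \sigma(z)>r_0,\ |z|\le\rho n\}
\]
with error $O(e^{-cd_j(z)}+n^{-1})$. For some constant $R_2$, the set $X_j$ contains every
zero of $E_j-T$ in $\cU_j$ with $d_j(z)>R_2$ and $|z|\le\rho n$. If $j\ne1$, the last
condition can be relaxed to $|z|<n$.
\end{theo}

\begin{proof}
Take $G=E_j-T$ and $p=1$. Let $a$ be a zero of $F$ in $X_j$, or a zero of $G$ in
$\cU_j\cap D(0,\rho n)$. Then $\Phi(a)=O(1)$, by Proposition \ref{geo}(c) or by \eqref{size}.
Since $\sigma=\min(\sigma_{j-1},\sigma_j)$ on $\cU_j$, Proposition \ref{geo}(b) gives
\begin{equation}\label{dsig}
|a|\ge n/4,\qquad d_j(a)\le C(1+\sigma(a)).
\end{equation}
Together with \eqref{big}, this proves the last two assertions.

On $D(a,1)$ the function $T'/T=n/z+O(n^{-1})$ is bounded. So
$|T|\asymp|E_j|\asymp e^{H(a)}$ there, and
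\[
N(a)\ge|G'(a)-\la_jG(a)|=\Bigl|\frac{T'(a)}{T(a)}-\la_j\Bigr|\,|T(a)|\ge(1-\rho)|T(a)| .
\]
By \eqref{one} and \eqref{tail}, condition \eqref{hyp} holds with $K=C$ and
$\ep=C(e^{-c\sigma(a)}+n^{-1})$, where the constants do not depend on $r_0$. For large $r_0$
Proposition \ref{match} applies on $X_j$, and \eqref{dsig} gives the stated error.
\end{proof}

Outside $D(0,\rho n)$, and in particular near the corner, the model is
$s(z)=\sum_{k<n}z^k/k!$.

\begin{theo}[Spurious zeros, $|z|\ge\rho n$]\label{outer}
The zeros of $f_{n-1}$ and $s$ match simply on $\{|z|\ge\rho n\}$ with error $O(e^{-cn})$.
\end{theo}

\begin{proof}
Take $G=s$ and $p=1$, and let $t(z)=z^{n-1}/(n-1)!$. Since $s-s'=t$, we have $|t(a)|\le N(a)$.
If $|a|\ge\rho n$, then $t'/t$ is bounded on $D(a,1)$. Hence on this disk
\[
t(z)=O(N(a)),\qquad s(z)=e^{z-a}s(a)-\int_a^ze^{z-u}t(u)\,du=O(N(a)).
\]
Next, $|F(z)-s(z)|\le Cs(\Lambda|z|)$, and $s(\Lambda r)/t(r)$ decreases in $r>0$. With
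$r=\rho n-1$ we obtain, on $D(a,1)$,
\[
\frac{|F(z)-s(z)|}{|t(z)|}\le\frac{Ce^{\Lambda r}}{t(r)}
=e^{-n(1+\log\rho-\Lambda\rho)+O(\log n)} .
\]
As $\rho>\rho_0$, Proposition \ref{match} applies with $\ep=O(e^{-cn})$.
\end{proof}

\section{Transitional zeros}

\begin{theo}[Transitional zeros]\label{trans}
The zeros of $f_{n-1}$ and of the exponential sum
\begin{equation}\label{three}
E_j(z)+E_{j+1}(z)-T(z_j)e^{(z-z_j)/\z_j}
\end{equation}
match on $D(z_j,n^{1/3})$ with error $O(n^{-1/6})$.
\end{theo}

\begin{proof}
Let $G$ be the sum \eqref{three} and $p=2$. Its exponents $\la_j,\la_{j+1},1/\z_j$ do not
depend on $n$, and they are distinct because $|1/\z_j|>1$. So \eqref{vdm} holds. On
$D(z_j,n^{1/3}+1)$ we have $T'/T=1/\z_j+O(n^{-2/3})$ by \eqref{zj}, and therefore
\[
T(z)=T(z_j)e^{(z-z_j)/\z_j}\bigl(1+O(n^{-1/3})\bigr).
\]
By \eqref{two} and \eqref{tail}, Proposition \ref{match} applies with $\ep=O(n^{-1/3})$.
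\end{proof}

\section{Completeness of zeros}

\begin{theo}[Completeness]\label{complete}
For large $n$, every zero of $f_{n-1}$ is described by one of Theorems \ref{fin},
\ref{main}, \ref{spur}, \ref{outer} and \ref{trans}. A zero outside the regions of the first
four lies at bounded distance from some $z_j$.
\end{theo}

\begin{proof}
Such a zero $a$ lies in a strip $\cS_j(r_0,R_0)$ and satisfies $|z_j|-R_1\le|a|<\rho n$. Parts
(c) and (a) of Proposition \ref{geo} give $|a|\le|z_j|+C$. Hence $|a-z_j|\le C$.
\end{proof}

\section{Limiting distribution of zeros}\label{limit}

Let $\mu_n$ be the probability measure with mass $1/(n-1)$ at $a/n$ for each zero $a$ of
$f_{n-1}$.

\begin{theo}[Distribution on the rosette]
As $n\to\infty$, the largest distance from a point $a/n$ to $\cH$ tends to $0$. The measures
$\mu_n$ converge weakly to the probability measure $\mu$ on $\cH$ whose density with respect
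to arc length is
\begin{equation}\label{dens}
\frac{|\la_{j+1}-\la_j|}{2\pi}\quad\text{on }[0,\z_j],\qquad
\frac{|h_j'(\z)|}{2\pi}\quad\text{on }\cG_j .
\end{equation}
\end{theo}

\begin{proof}
\emph{Limit points.} Let $a/n\to\z^*\in\C\cup\{\infty\}$ along a subsequence. If $|\z^*|<1$,
take $\rho>|\z^*|$. By Proposition \ref{geo}(c), $\varphi(\z^*)\le0$, with equality unless
$\z^*$ lies on a ray $\cS_j$. So $\z^*\in\cH$.

If $|\z^*|\ge1$, Theorem \ref{outer} lets us assume that $s(a)=0$. By the Enestr\"om--Kakeya
theorem \cite{Mar}, a polynomial with positive nondecreasing coefficients has all its zeros in
$D(0,1)$. Applied to $s(n\z)$, it shows that $\z=a/n$ satisfies $|\z|\le1$. By \eqref{series}
for $e^z$, we have $e^{n\z}=(n\z)^nB(\z)/n!$, where $B(\z)=\sum b_k\z^k$. As the $b_k$ decrease,
\[
2|B(\z)|\ge\Re\bigl[(1-\z)B(\z)\bigr]=\sum_{k\ge1}(b_{k-1}-b_k)(1-\Re\z^k)
\ge\frac{1-\Re\z}{n+1}\,.
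\]
If $\z^*\ne1$, taking $n$-th roots gives $e^{\Re\z^*}\ge e$, which is impossible for
$|\z^*|=1$. So $\z^*=1\in\cH$.

\emph{Density.} Test $\mu_n$ against a continuous function supported in $|\z|<\rho$. A
bounded neighborhood of $0$ or of $z_j$ contains $O(1)$ zeros, by the last assertion of
Proposition \ref{match} as applied in Theorems \ref{fin} and \ref{trans}. By Theorem
\ref{complete}, the other zeros may be replaced by their partners, which moves $a/n$ by
$O(1/n)$.

In the $j$-th strip, Theorems \ref{main} and \ref{zf} lead to the terms between $0$ and $z_j$
of a progression with step $2\pi/|\la_{j+1}-\la_j|$, up to $O(1)$ exceptions. This gives the
first density in \eqref{dens}.

In $\cU_j$, Theorem \ref{spur} leads to the solutions of \eqref{hn}, except for some that tend
to $\z_{j-1}$ or $\z_j$. In the open unit disk, $h_j^n\to h_j$ locally uniformly and
$h_j'=(1-\la_j\z)e^{1-\la_j\z}\ne0$, so the local inverses converge as well. Since the roots of
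unity are equidistributed, these solutions are distributed in the limit as
$|h_j'(\z)|\,|d\z|/2\pi$ on $|h_j|=1$. This measure has no atoms, so the exceptions do not
matter. As $\rho$ is arbitrary, $\mu_n\to\mu$ on test functions compactly supported in the
open unit disk.

\emph{Total mass.} It remains to show that $\mu$ has mass $1$, for then no mass escapes.
Traverse $\cG_j$ counterclockwise, from $\z_j$ to $\z_{j-1}$. Since $|h_j|<1$ on the left,
$\arg h_j=\arg\z-\Im(\la_j\z)$ increases. Hence, by \eqref{ray},
\[
2\pi\sum_j\mu(\cG_j)=2\pi-\sum_j\Im\bigl[\la_j(\z_{j-1}-\z_j)\bigr]
=2\pi-\sum_j|\la_{j+1}-\la_j|\,|\z_j| .
\]
The last sum is $2\pi$ times the mass of the segments.
\end{proof}

\section{Comparison with the original statements}\label{compare}

In the notation of \cite{BM}, $\z_j=\z_c(j,j+1)$ and $z_j=n\z_c^n(j,j+1)$. The solutions of
\eqref{hn} are the points $\z_q(j,n)$, and \eqref{three} is a constant multiple of
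$g_n(z-z_j)$. The errors for the spurious zeros are given there in the variable $\z$, so they
are ours divided by $n$.

\subsection{Two corrections}
In \cite[Theorem 9.1]{BM}, $h_j$ is printed as $\z e^{(1-\la_j)\z}$. The intended function is
$\z e^{1-\la_j\z}$, as in Section 6 of that paper.

In \cite[Theorems 6.2 and 6.3]{BM}, our $e^{-cd_j}$ is printed without the constant $c$,
although the estimate from which it is derived contains one. The constant is necessary. Suppose
that $\ell=|\la_{j+1}-\la_j|<1$, and take a zero $b\in\cU_j$ of $E_j-T$ with
$|b-z_j|=\log n+O(1)$; by \eqref{hn}, these zeros have bounded gaps. Then
$F(b)=E_{j+1}(b)+O(e^{H(b)}/n)$ has modulus at least $cn^{-\ell}e^{H(b)}$, while
$F'=O(e^{H(b)})$ on $D(b,\frac12)$. So the nearest zero of $F$ is at distance at least
$cn^{-\ell}$ from $b$, and not $O(n^{-1})$.

\subsection{Edges of the regions}
The partner of a zero at the edge of a region may lie just outside it. The correspondences in
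\cite[Theorems 5.2 and 7.1]{BM} have to be read in the same way, since their proofs do not
exclude this. A slight shift of the edge gives exact bijections. In Theorem \ref{main}, cut
the strip midway between terms of the progression. In Theorem \ref{trans}, the two largest
terms of \eqref{three} are comparable at each of its zeros, so these zeros lie at bounded
distance from three lines through $z_j$. By Proposition \ref{match}, only $O(1)$ of them
satisfy $n^{1/3}-1\le|z-z_j|\le n^{1/3}$. Hence the radius can be decreased by $O(n^{-1/6})$ so
that the circle separates no pair.

\subsection{Dependence on $\rho$}
As in \cite[Theorem 6.3]{BM}, the threshold $R_2$ can be taken independent of $\rho$. Choose
$r_0$ and $R_2$ for one value of $\rho$. Decreasing $\rho$ only shrinks $X_j$. Increasing it
adds zeros with $d_j\ge cn$. For these, \eqref{dsig} gives $\sigma\ge cn$, so they lie in
$X_j$ and have $\ep=O(n^{-1})$.

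\begin{thebibliography}{99}

\bibitem{BBCKK}
M. Biskup, C. Borgs, J.T. Chayes, L.J. Kleinwaks, and R. Koteck\'y,
{\it Partition function zeros at first-order phase transitions: a general analysis},
Comm. Math. Phys. {\bf 251} (2004), 79--131. arXiv:math-ph/0304007.

\bibitem{BM}
P. Bleher and R. Mallison, Jr., {\it Zeros of sections of exponential sums},
Int. Math. Res. Not. (2006). Numbering refers to arXiv:math-ph/0605066.

\bibitem{BG}
R.P. Boyer and W.M.Y. Goh, {\it Appell polynomials and their zero attractors},
arXiv:0809.1266.

\bibitem{Buc}
J.D. Buckholtz, {\it A characterization of the exponential series},
Amer. Math. Monthly {\bf 73} (1966), 121--123.

\bibitem{CVW}
A.J. Carpenter, R.S. Varga, and J. Waldvogel,
{\it Asymptotics for the zeros of the partial sums of $e^z$. I},
Rocky Mountain J. Math. {\bf 21} (1991), 99--120.

\bibitem{KKMM}
T. Kriecherbauer, A.B.J. Kuijlaars, K.D.T-R McLaughlin, and P.D. Miller,
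{\it Locating the zeros of partial sums of $e^z$ with Riemann--Hilbert methods},
in Integrable Systems and Random Matrices, Contemp. Math. {\bf 458} (2008). arXiv:0709.1213.

\bibitem{Lan}
R.E. Langer, {\it On the zeros of exponential sums and integrals},
Bull. Amer. Math. Soc. {\bf 37} (1931), 213--239.

\bibitem{Mar}
M. Marden, Geometry of Polynomials, 2nd ed., Amer. Math. Soc., Providence, 1966.

\bibitem{NR}
D.J. Newman and T.J. Rivlin, {\it The zeros of the partial sums of the exponential function},
J. Approx. Theory {\bf 5} (1972), 405--412.

\bibitem{Ost}
A.M. Ostrowski, Solution of Equations and Systems of Equations, Academic Press, New York, 1960.

\bibitem{Sze}
G. Szeg\H{o}, {\it \"Uber eine Eigenschaft der Exponentialreihe},
Sitzungsber. Berl. Math. Ges. {\bf 23} (1924), 50--64.

\bibitem{Var}
A.R. Vargas, {\it Limit curves for zeros of sections of exponential integrals},
Constr. Approx. {\bf 40} (2014). arXiv:1302.3695.

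\end{thebibliography}
\end{document}
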